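\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand\N{\mathbb{N}}
\newcommand\bk{\mathbf{k}}
\newcommand\bm{\mathbf{m}}
\newcommand\bn{\mathbf{n}}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}

\begin{document}

\title[Polynomial hypergroups vs. Hilbert's tenth problem]{Polynomial hypergroups vs. Hilbert's tenth problem: nonnegative linearization is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Orthogonal polynomials give rise to a hypergroup on $\N_0$ when their products have nonnegative expansions. Since the work of Askey and Gasper in 1970, it has been a basic problem to recognize this property from the recurrence coefficients. We show that no algorithm can do so, even for symmetric polynomials whose coefficients are, up to finitely many terms, explicit algebraic functions of the index on the residue classes of one fixed modulus. More precisely, we determine the sets of integer parameters for which an explicit one-parameter family can induce a polynomial hypergroup: they are exactly the complements of recursively enumerable sets. In particular, there are explicit polynomial hypergroups whose hypergroup property cannot be proved in ZFC, provided ZFC is consistent. The proof encodes a Diophantine equation into the interaction of eigenvalues of weakly coupled $4\times4$ Jacobi matrices.
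\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Basic setting and problem}

A sequence $(c_n)_{n\in\N}\subseteq(0,1)$ determines symmetric polynomials with $P_n(1)=1$ via $P_0(x)=1$, $P_1(x)=x$ and
\begin{equation}\label{eq:rec}
xP_n(x)=a_nP_{n+1}(x)+c_nP_{n-1}(x)\quad(n\in\N),
\end{equation}
where $a_n:=1-c_n$ and $a_0:=1$. By Favard's theorem \cite{Ch78}, they are orthogonal with respect to a probability measure $\mu$ on $[-1,1]$. One speaks of \emph{nonnegative linearization of products} if all coefficients in
\begin{equation*}
P_k(x)P_m(x)=\sum_{n=|k-m|}^{k+m}g(k,m;n)P_n(x)\quad(k,m\in\N_0)
\end{equation*}
are nonnegative. Exactly in this case, $\delta_k\ast\delta_m:=\sum_ng(k,m;n)\delta_n$ turns $\N_0$ into a polynomial hypergroup \cite{La83}. Its Haar weights are $h(n)=1/g(n,n;0)$, its Plancherel measure is $\mu$, and its dual space is $\widehat{\N_0}=\{x\in\mathbb{R}:\max_n|P_n(x)|=1\}$.

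We will mostly work with the monic polynomials $\sigma_n$. They satisfy $x\sigma_m=\sum_nJ_{m,n}\sigma_n$, where the only nonzero entries of the matrix $J$ are $J_{n,n+1}=1$ and $J_{n,n-1}=a_{n-1}c_n$. Hence $\sigma_k\sigma_m=\sum_n\sigma_k(J)_{m,n}\sigma_n$, and the three numbers
\begin{equation}\label{eq:signs}
g(k,m;n),\qquad\sigma_k(J)_{m,n},\qquad\int P_kP_mP_n\,\mathrm{d}\mu
\end{equation}
have the same sign. This paper is about the following question: given a closed formula for $c_n$, can one tell whether these numbers are all nonnegative?

\subsection{Motivation and outline of the paper}

Sufficient conditions go back to Askey \cite{As70}. A typical one is due to Szwarc \cite[Theorem 1]{Sz92}:

\begin{theorem}\label{thm:szwarc}
Nonnegative linearization of products holds whenever $c_n\leq c_{n+2}\leq1/2$ for all $n\in\N$.
\end{theorem}

Other criteria cover discrete measures \cite{MS01} or finite systems \cite{Po26}. There is also a necessary and sufficient condition in terms of an auxiliary discrete hyperbolic problem \cite{Sz03}, but it is not a finite test. For some classical families the answer is complete. Gasper \cite{Ga70} found the admissible parameters of the Jacobi polynomials, and Kahler \cite{Ka21} those of the generalized Chebyshev polynomials, which are given by
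\begin{equation*}
c_{2n-1}=\frac{n+\beta}{2n+\alpha+\beta},\qquad c_{2n}=\frac{n}{2n+\alpha+\beta+1}.
\end{equation*}
In both cases, the infinitely many conditions reduce to two polynomial inequalities in $\alpha$ and $\beta$.

Our starting point is the paper \cite{KS25} of Kahler and Szwarc, who point out that no convenient general characterization is known. They constructed the first polynomial hypergroups with $h(1)<2$. Their simplest example is again given by one formula for each residue class modulo $2$, and their second type of examples consists of weakly coupled $2\times2$ blocks. Kahler and Obermaier \cite{KO26} later obtained $h(2)<2$ and Haar weights which are not monotone. So properties shared by all familiar examples have repeatedly turned out not to be necessary.

We show that there is no effective characterization at all, even for coefficients which are algebraic functions of the index on residue classes. In Section~\ref{sec:main}, we state the main result (Theorem~\ref{thm:main}), which describes all possible analogues of Gasper's parameter set for explicit families with an integer parameter, and we derive its consequences. The proof has three parts. Section~\ref{sec:dioph} translates a Diophantine equation into a statement on fractional parts of functions of one real variable. Section~\ref{sec:blocks} constructs a flexible class of recurrences for which nonnegative linearization of products is governed by a single sequence of numbers (Theorem~\ref{thm:blocks}). In Section~\ref{sec:proof}, we make this sequence measure the fractional parts. Section~\ref{sec:open} lists open problems, and the appendix contains an estimate for an infinite product.

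The idea of packing several integer unknowns into one real variable is due to Richardson \cite{Ri68}, who used compositions involving the sine function. Such functions are not available in our coefficients. Related undecidability results concern first-order theories with rounded Hardy field functions \cite{BK25} and orbits of polynomial maps \cite{PM26}. Weakly coupled blocks occur in \cite{KO26,KS25,MS01}, and path expansions of linearization coefficients in \cite{dMS96}. We do not use the results of these papers. Our main external tool is the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Ma93}: for every recursively enumerable set $S\subseteq\N$, there is a polynomial $P$ with integer coefficients such that $\xi\in S$ if and only if $P(\xi,\cdot)$ has an integer zero.

\section{The parameter sets of explicit families and the undecidability of nonnegative linearization of products}\label{sec:main}

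Let $E\in\N$. A \emph{clock of order $E$} is a computable sequence $(t_i)_{i\in\N}\subseteq[1,\infty)$ of algebraic numbers with
\begin{equation}\label{eq:clock}
t_i\to\infty,\qquad t_i=O(i^{1/E}),\qquad0\leq t_{i+1}-t_i=O(t_i/i).
\end{equation}
The main example is $t_i=i^{1/E}$. Two others are the harmonic numbers and the Pochhammer quotients $(1+1/E)_i/i!$.

We call $(c_n(\xi))_{n,\xi\in\N}\subseteq(0,1)$ an \emph{explicit family of period $N$} over this clock if there are integers $n_0,i_0$ and rational functions $\mathcal{R}_0,\ldots,\mathcal{R}_{N-1}$ such that
\begin{equation}\label{eq:explicit}
c_{n_0+Ni+s}(\xi)=\mathcal{R}_s(i,t_i,\xi)\quad(0\leq s<N,\;i\geq i_0),
\end{equation}
and if each of the finitely many remaining $c_n(\xi)$ is a rational function of $\xi$. All these rational functions are required to have real algebraic coefficients.

\begin{theorem}\label{thm:main}
There exist $N,E\in\N$ such that, for every clock of order $E$ and every set $V\subseteq\N$, the following are equivalent:
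\begin{enumerate}[(i)]
\item There is an explicit family of period $N$ over this clock which satisfies nonnegative linearization of products precisely for $\xi\in V$.
\item $\N\setminus V$ is recursively enumerable.
\end{enumerate}
Moreover, the family in (i) can be chosen such that, for every $\xi\notin V$, one has $g(n,n;n)<0$ for infinitely many $n$.
\end{theorem}

For instance, some explicit family induces a polynomial hypergroup if and only if $\xi$ is a prime number. The implication (i)$\Rightarrow$(ii) is clear: the $g(k,m;n)$ are algebraic numbers which can be computed exactly, so one can search for a negative one. The converse will be proved in Section~\ref{sec:proof}.

By an \emph{algebraic sequence} we mean a single member $(c_n)_{n\in\N}$ of an explicit family over the clock $i^{1/E}$, with $N$ and $E$ as in Theorem~\ref{thm:main}. It is specified by finitely many algebraic numbers.

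\begin{corollary}\label{cor:undecidable}
No algorithm decides whether a given algebraic sequence satisfies nonnegative linearization of products. The problem is many-one equivalent to the complement of the halting problem, and it remains so within one fixed explicit family.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to the set $V$ of codes of Turing machines which do not halt. For the reduction in the other direction, use a machine which searches for a negative $g(k,m;n)$.
\end{proof}

The Riemann hypothesis is equivalent to the non-halting of a specific machine \cite{DMR76}. Hence it is equivalent to the hypergroup property of a specific member of this family.

\begin{corollary}\label{cor:zfc}
Let $\mathcal{T}$ be a consistent, recursively axiomatized extension of ZFC. There is an algebraic sequence which induces a polynomial hypergroup, although $\mathcal{T}$ does not prove that it does.
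\end{corollary}

\begin{proof}
Take the family from the preceding proof. The parameters for which $\mathcal{T}$ proves nonnegative linearization of products form a recursively enumerable set. This set is contained in $V$, because a negative coefficient can be verified in $\mathcal{T}$ by a finite computation. Since $V$ is not recursively enumerable, the inclusion is proper.
\end{proof}

\begin{remark}
For arbitrary computable sequences $(c_n)_{n\in\N}$, undecidability would be trivial, since the program for $c_n$ could simulate a machine for $n$ steps. Algebraic sequences are tame by comparison. On each residue class they are eventually monotone. By Tarski's decision procedure, one can decide whether a polynomial inequality between $n,c_n,\ldots,c_{n+s}$ holds for all $n$; in particular, the hypothesis of Theorem~\ref{thm:szwarc} is decidable. So the undecidability comes from the linearization coefficients themselves.
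\end{remark}

\section{Diophantine equations and fractional parts in one real variable}\label{sec:dioph}

We write $\|y\|$ for the distance from $y\in\mathbb{R}$ to the nearest integer.

\begin{proposition}\label{prp:tests}
Let $S\subseteq\N$ be recursively enumerable. There are $\psi_1,\ldots,\psi_T\in\mathbb{Q}(t,\xi)$ and $C_1,d_0\in\N$ such that the following hold for every $\xi\in\N$:
\begin{enumerate}[(i)]
\item $|\psi_l(t,\xi)|+t|\partial_t\psi_l(t,\xi)|\leq C_1t^{d_0}$ for all $l$ and all $t\geq1$.
\item If $\xi\in S$, then $\max_l\|\psi_l(t,\xi)\|=O(t^{-12})$ along some sequence of real numbers $t\to\infty$.
\item If $\xi\notin S$, then $\max_l\|\psi_l(t,\xi)\|>t^{-11}$ for all real $t\geq C_1\xi$.
\end{enumerate}
\end{proposition}

\begin{proof}
We prove this with $O(t^{-3})$ in (ii), and with the bound $t^{-11/4}$ for $t\geq C\xi^2$ in (iii). The assertion then follows on replacing $t$ by $t^4$.

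Start from a Diophantine representation of $S$, introduce new unknowns for products and homogenize. This gives $d\in\N$ and finitely many integral quadratic forms $Q(y)=\sum_{0\leq i\leq j\leq d}Q_{ij}y_iy_j$ which have a common integer zero with $y_0=1$ and $y_1=\xi$ if and only if $\xi\in S$. Put $M:=2^{d+2}$ and $m_i:=3(M+2^i)$. The sums $m_i+m_j$ with $i\leq j$ are pairwise distinct and at most $15M/2$. Let $f_e(t):=t^{e+1}/(e+1)$. The functions $\psi_l$ are the following:
\begin{enumerate}[(a)]
\item $t/(9M)!$, and $f_e(t)$ for $0\leq e\leq3M$;
\item $f_{3j}(t)$ for $M<j\leq2M$;
\item $f_{3j-1}(t)$ for those $M<j\leq2M$ with $3j\notin\{m_0,\ldots,m_d\}$, and the two functions $f_{m_0-1}(t)-1/t$ and $f_{m_1-1}(t)-\xi t/(t^2+\xi^2)$;
\item for each of the forms $Q$, the polynomials $\int_0^t\Pi(s)\,\mathrm{d}s$ and $\int_0^ts\Pi(s)\,\mathrm{d}s$, where
\begin{equation*}
\Pi(s):=4\sum_iQ_{ii}s^{2m_i-1}+2\sum_{i<j}Q_{ij}s^{m_i+m_j-1}.
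\end{equation*}
\end{enumerate}
Property (i) is clear. All polynomials occurring here take integer values at multiples of $(9M)!$. For $y\in\mathbb{Z}^{d+1}$, let $Y(s):=\sum_iy_is^{-m_i}$. Then
\begin{equation}\label{eq:laurent}
\tfrac12\Pi Y^2\in s^{-1}\mathbb{Z}[s^3,s^{-3}],\quad\text{and its coefficient of }s^{-1}\text{ is }2Q(y).
\end{equation}
Congruences below are modulo $1$.

(ii) Let $y$ be a solution. Let $B\to\infty$ through multiples of $(9M)!$, and put $t:=B+Y(B)+Y(B)Y'(B)$. For any fixed polynomial $\Psi$ of degree at most $9M$, Taylor's formula yields
\begin{equation}\label{eq:taylor}
\Psi(t)=\Psi(B)+(\Psi'Y)(B)+\tfrac12(\Psi'Y^2)'(B)+O(B^{-3}).
\end{equation}
Thus $f_e(t)\equiv B^eY(B)+O(B^{-3})$ for $e\leq6M$. This is congruent to $y_i/B+O(B^{-3})$ if $e=m_i-1$, and to $O(B^{-3})$ for all other $e$ occurring in (a), (b) and (c). Since also $t=B+O(B^{-3})$, these three groups are settled. In (d), the second term of \eqref{eq:taylor} is an integer because $\Pi Y\in\mathbb{Z}[s]$. The third term is congruent to $O(B^{-4})$ because of \eqref{eq:laurent} and $Q(y)=0$.

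(iii) Suppose that $\|\psi_l(t,\xi)\|\leq\eta:=t^{-11/4}$ for all $l$, where $t\geq C\xi^2$ and $C$ is large. The implied constants will not depend on $\xi$. By the first function in (a), $t=B+\delta$ with $(9M)!\mid B$ and $\delta=O(\eta)$. We have
\begin{equation*}
f_e(t)\equiv f_e(t)-f_e(B)=B^e\delta+O(B^{e-1}\delta^2).
\end{equation*}
If $e\leq3M$ and $B^{e-1}\delta=O(\eta)$, then the right-hand side is smaller than $1/2$ in modulus, so (a) gives $B^e\delta=O(\eta)$. By induction, $\delta=O(\eta B^{-3M})$. Therefore $f_e(t)\equiv B^e\delta+O(\eta)$ for $e\leq6M$.

By (b), there are integers $N_j=B^{3j}\delta+O(\eta)$ for $M\leq j\leq2M$, with $N_M=0$. The integers $u_j:=N_j-B^3N_{j-1}$ are $O(B^{1/4})$, and
\begin{equation*}
\delta=\sum_{j=M+1}^{2M}u_jB^{-3j}+O(B^{-6M}),\qquad f_{3j-1}(t)\equiv\frac{u_j}{B}+O(\eta).
\end{equation*}
Put $y_i:=u_{m_i/3}$. Since $\xi t/(t^2+\xi^2)=\xi/B+O(B^{-3/2})$, the functions in (c) force $y_0=1$, $y_1=\xi$, and $u_j=0$ for $3j\notin\{m_0,\ldots,m_d\}$. So $\delta=Y(B)+O(B^{-6M})$.

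Finally, subtract $B$ times the first function in (d) from the second one. By \eqref{eq:laurent},
\begin{equation*}
O(B\eta)\equiv\int_B^t(s-B)\Pi(s)\,\mathrm{d}s=\tfrac12\Pi(B)Y(B)^2+O(B^{-3})\equiv\frac{2Q(y)}{B}+O(B^{-3}).
\end{equation*}
Here $B\eta=O(B^{-7/4})$, and $Q(y)$ is an integer of size $O(B^{1/2})$. Hence $Q(y)=0$ for each of the forms, so $\xi\in S$.
\end{proof}

\section{Weakly coupled blocks and the signs of their linearization coefficients}\label{sec:blocks}

\subsection{The recurrence coefficients}

We use the variable $z:=(4x^2-1)/3$, so that $x=1$ and $x=1/2$ correspond to $z=1$ and $z=0$. For $\mathrm{Re}\,z>-1/3$, we let $x$ be the principal root. Arguments of $P_n$ and $\sigma_n$ refer to $x$, and all other arguments in this section refer to $z$ unless stated otherwise.

The construction involves four large integers, which are chosen in the following order: $L$, a multiple $j_0$ of $L$, an even number $K$, and $A\geq40$. In this section, $C$ and implied constants are absolute unless they carry subscripts. The symbol $o(1)$ denotes a quantity which tends to $0$ as $j_0\to\infty$ for fixed $L$, uniformly in everything else.

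Let $\Lambda\in[3,4]$. For $j\geq j_0$, let numbers $X_j$, $w_j$ and $\kappa_j\in[1/4,1/2]$ be given with
\begin{equation}\label{eq:data}
\begin{gathered}
X_j=(j+b_j)^2,\qquad0\leq b_j\leq1,\qquad|b_{j+1}-b_j|\leq1/j,\\
w_j=\Lambda/j^2\;\text{ if }L\mid j,\qquad1\leq(Lj)^2w_j\leq9\;\text{ if }L\nmid j.
\end{gathered}
\end{equation}
Indices $j\geq j_0$ with $L\mid j$ are called \emph{marked}. Put
\begin{equation*}
\rho_j:=\frac{X_j}{1+X_j},\quad\lambda_j:=\frac{w_j}{1+w_j},\quad\chi_j(z):=(z-\rho_j)(z-\lambda_j),\quad\tau_j:=\frac{\chi_j(0)}{\chi_j(1)}=X_jw_j.
\end{equation*}
Then $L^{-2}\leq\tau_j\leq5$. Summing consecutive differences, we also get
\begin{equation}\label{eq:rho}
\rho_p-\rho_j=(j^{-2}-p^{-2})(1+O(1/j))\quad(j<p).
\end{equation}

The degrees $[j,\alpha]:=K+4(j-j_0)+\alpha$ with $0\leq\alpha\leq3$ form \emph{block $j$}. Before the first block, we set
\begin{equation*}
c_\nu:=10^{\nu-K}j_0^{-A}\quad(1\leq\nu<K).
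\end{equation*}
The squares of the positive zeros of $\sigma_n$ add up to $\sum_{\nu<n}J_{\nu,\nu-1}$. Therefore,
\begin{equation}\label{eq:initial}
\sigma_n(x)=x^n(1+O(j_0^{-A}))\quad(n\leq K,\;|x|\geq1/4).
\end{equation}
Let $\bar u_{j_0}:=P_{K-1}(1/2)/P_K(1/2)$, let $\bar u_j:=-2\kappa_{j-1}/\tau_{j-1}$ for $j>j_0$, and let
\begin{equation*}
\delta_j:=\frac{3(1+4\kappa_j)}{4(1+X_j)(1+w_j)},\qquad u_j:=\frac{1/2-j^{-A-1}\bar u_j}{1-j^{-A-1}},\qquad v_j:=\frac{\kappa_j+\delta_j\tau_j}{1-\delta_j}.
\end{equation*}
The coefficients in block $j$ are
\begin{equation}\label{eq:coefficients}
c_{[j,0]}:=j^{-A-1},\quad c_{[j,1]}:=\frac{v_j+u_j/2}{1+v_j},\quad c_{[j,2]}:=\frac{2\kappa_j-v_j/2}{2\kappa_j+u_j},\quad c_{[j,3]}:=1-\delta_j.
\end{equation}
They lie in $(0,1)$ because $u_j=1/2+O(L^2j^{-A-1})$ and $v_j=\kappa_j+O(j^{-2})$. They are chosen such that the vector $(\bar u_j,1,u_j,-v_j,-2\kappa_j,\tau_j)$ solves the four equations \eqref{eq:rec} of block $j$ at $x=1/2$. By induction, we obtain the exact formula
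\begin{equation}\label{eq:exact}
P_{[k,0]}(1/2)=P_K(1/2)\,\tau_{j_0}\cdots\tau_{k-1}.
\end{equation}

Let $J^0$ be the matrix which results if $j_0^{-A}$ and all $j^{-A-1}$ are replaced by $0$. The difference $J-J^0$ has only subdiagonal entries $e_\nu:=(J-J^0)_{\nu,\nu-1}$, and
\begin{equation}\label{eq:perturbation}
|e_\nu|\leq j^{-A}\;\text{ for $\nu$ in block }j,\qquad|e_\nu|\leq10^{\nu-K}j_0^{-A}\;\text{ for }\nu<K.
\end{equation}
The matrix $J^0$ is block upper triangular, and its block $j$ has the characteristic polynomial $\frac{9}{16}\chi_j$. Indeed, for the recurrence belonging to $J^0$ one has $a_{[j,1]}a_{[j,2]}=3/(4+16\kappa_j)$. So for this recurrence, $P_{[j+1,0]}/P_{[j,0]}$ is a quadratic polynomial in $z$ with leading coefficient $(1+X_j)(1+w_j)$, value $1$ at $z=1$ and value $\tau_j$ at $z=0$. It therefore equals $\chi_j/\chi_j(1)$.

Let $q_{j,\alpha}$ and $q^\ast_{j,\alpha}$ be the characteristic polynomials of the parts of this block strictly before and strictly after position $\alpha$. Up to errors $O(j^{-2})$ in the coefficients,
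\begin{align*}
(q_{j,\alpha})_{\alpha=0}^3&=\Big(1,\;x,\;x^2-\tfrac{1+4\kappa_j}{4+4\kappa_j},\;x^3-\tfrac{1+16\kappa_j}{4+16\kappa_j}x\Big),\\
(q^\ast_{j,\alpha})_{\alpha=0}^3&=\Big(x^3-\tfrac{4+\kappa_j}{4+4\kappa_j}x,\;x^2-\tfrac{1+\kappa_j}{1+4\kappa_j},\;x,\;1\Big).
\end{align*}
The polynomials on the right are at least $3/20$ at $x=1$. The quotients of their values at $x=1/2$ and at $x=1$ are $\hat q_\alpha$ and $-\hat q_\alpha/(2\kappa_j)$, respectively, where
\begin{equation}\label{eq:qhat}
(\hat q_0,\hat q_1,\hat q_2,\hat q_3):=(1,\tfrac12,-\kappa_j,-2\kappa_j).
\end{equation}

\subsection{The polynomials}

We compare $W_{k,\alpha}:=(16/9)^{k-j_0}\sigma_{[k,\alpha]}$ and $W_k:=W_{k,0}$ with
\begin{equation*}
\omega_k:=x^K\prod_{j_0\leq j<k}\chi_j,\qquad\hat\omega_k:=|x|^K\prod_{j_0\leq j<k}\max\{|\chi_j|,j^{-10}\}.
\end{equation*}

\begin{lemma}\label{lma:compare}
For $1/4\leq|x|\leq2$ and $j_0\leq i\leq k$, one has
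\begin{gather*}
|W_k-W_i\chi_i\cdots\chi_{k-1}|\leq i^{-8}\hat\omega_k,\qquad|W_k-\omega_k|\leq2j_0^{-8}\hat\omega_k,\\
|W_{k,\alpha}-q_{k,\alpha}W_k|\leq k^{-8}\hat\omega_k.
\end{gather*}
\end{lemma}

\begin{proof}
Let $W_k^-:=(16/9)^{k-j_0}\sigma_{[k,0]-1}$. We use induction on $k$ and include the bounds $|W_k|\leq2\hat\omega_k$ and $|W_k^-|\leq k^{11}\hat\omega_k$. The start is provided by \eqref{eq:initial}. By the recurrence and \eqref{eq:perturbation}, both $W_{k,\alpha}-q_{k,\alpha}W_k$ and $W_{k+1}-\chi_kW_k$ are
\begin{equation*}
O\big(k^{-A}(|W_k|+|W_k^-|)\big)=O(k^{11-A}\hat\omega_k).
\end{equation*}
This gives the third estimate. Since $\hat\omega_k\leq k^{10}\hat\omega_{k+1}$, it also gives $|W_{k+1}-\chi_kW_k|\leq k^{-10}\hat\omega_{k+1}$. Summing these errors, we get the first two estimates for $k+1$. Finally, $W^-_{k+1}=\frac{16}{9}W_{k,3}=O(k^{10}\hat\omega_{k+1})$.
\end{proof}

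For the rest of the section, we assume that
\begin{equation}\label{eq:hypothesis}
|\omega_p(z)|\leq\omega_p(\rho_p)\quad(p\text{ marked},\;|z-\lambda_p|\leq p^{-4}).
\end{equation}
This implies
\begin{equation}\label{eq:hathypothesis}
\hat\omega_p(z)\leq\omega_p(\rho_p)\quad(p\text{ marked},\;|z-\lambda_p|\leq p^{-4}/2).
\end{equation}
To see this, note that in the larger disc, $|\chi_j(z)|<j^{-10}$ is only possible if $|z-\lambda_j|<2j^{-10}$ and $j\geq p/(4L)$. The diameters of these exceptional discs add up to less than $p^{-4}/2$. So $\hat\omega_p=|\omega_p|$ on some circle around $\lambda_p$ with radius between $p^{-4}/2$ and $p^{-4}$. The maximum principle applies to $\hat\omega_p$, which is a maximum of moduli of polynomials.

The decisive numbers are
\begin{equation*}
U_p:=W_p(\lambda_p)/W_p(\rho_p)\quad(p\text{ marked}).
\end{equation*}
Thanks to \eqref{eq:exact}, the coupling changes their asymptotics by a factor which is known exactly.

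\begin{lemma}\label{lma:constant}
For marked $p$, one has
\begin{equation*}
U_p=\frac{\omega_p(\lambda_p)}{\omega_p(\rho_p)}+o(1)\qquad\text{and}\qquad U_p=2^KP_K(1/2)\frac{\omega_p(\lambda_p)}{\omega_p(\rho_p)}+O_{L,j_0}(1/p).
\end{equation*}
\end{lemma}

\begin{proof}
The first formula follows from Lemma~\ref{lma:compare}, \eqref{eq:hathypothesis} and $\hat\omega_p(\rho_p)=\omega_p(\rho_p)$. For the second one, we may assume that $p$ is large. Let $i:=\lfloor\sqrt p\rfloor$ and $\Theta:=W_i/\omega_i$. On the discs of radius $(2Li)^{-2}$ around $0$ and $1$, we have $\hat\omega_i=|\omega_i|$ and hence $\Theta=1+o(1)$. By Cauchy's estimate, $\Theta(\lambda_p)-\Theta(0)$ and $\Theta(\rho_p)-\Theta(1)$ are $O(L^2/p)$. At both $\lambda_p$ and $\rho_p$, Lemma~\ref{lma:compare} yields $|W_p-\Theta\omega_p|\leq i^{-8}\omega_p(\rho_p)$. Finally, \eqref{eq:exact} says that $\Theta(0)/\Theta(1)=2^KP_K(1/2)$.
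\end{proof}

\subsection{The linearization coefficients}

\begin{theorem}\label{thm:blocks}
Let each of $L,j_0,K,A$ be sufficiently large in terms of its predecessors, and assume \eqref{eq:data} and \eqref{eq:hypothesis}. Then $g(\bk,\bm;\bn)\geq0$ unless the three degrees $\bk,\bm,\bn$ lie in one marked block. If they are $[p,\alpha],[p,\beta],[p,\gamma]$ with $p$ marked, then $g(\bk,\bm;\bn)$ is a positive multiple of
\begin{equation}\label{eq:critical}
\kappa_p+\hat q_\alpha\hat q_\beta\hat q_\gamma U_p+O(p^{-2}),
\end{equation}
where \eqref{eq:qhat} is taken with $j=p$.
\end{theorem}

\begin{proof}
By \eqref{eq:signs} and symmetry, it suffices to study $\sigma_\bk(J)_{\bm,\bn}$ for $\bk\leq\bm\leq\bn$ with $\bk+\bm+\bn$ even. Two small absolute constants $\eta$ and $\epsilon$ will be specified in Steps 3 and 4. They are fixed before $L$.\medskip

\emph{Step 1: the case $\bk<K$.} Let $\bk\geq1$. The coefficient of $x^{\bk-2i}$ in $\sigma_\bk$ has modulus at most $(\sum_{\nu<\bk}J_{\nu,\nu-1})^i\leq(c_\bk/9)^i$. Moreover, $(J^2)_{\bm,\bm}=J_{\bm,\bm-1}+J_{\bm+1,\bm}\geq c_\bk/2$; for $\bm\geq K$ this sum even exceeds $1/3$. Hence $(J^\bk)_{\bm,\bn}\geq(c_\bk/2)^i(J^{\bk-2i})_{\bm,\bn}$, and
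\begin{equation*}
\sigma_\bk(J)_{\bm,\bn}\geq\Big(1-\sum_{i\geq1}(2/9)^i\Big)(J^\bk)_{\bm,\bn}\geq0.
\end{equation*}

From now on, let $\bk=[k,\alpha]$, $\bm=[m,\beta]$ and $\bn=[n,\gamma]$, and put
\begin{equation*}
d:=n-m,\qquad r:=k-d.
\end{equation*}
By Lemma~\ref{lma:compare}, $W_{k,\alpha}$ has the sign of $\omega_k$ on $[\rho_k,1]$ and at the points $\rho_j\pm2j^{-10}$ with $j_0\leq j<k$. So it has no zero in $[\rho_k,1]$, and it has real zeros $\rho_j'$ with $|\rho_j'-\rho_j|<2j^{-10}$ for $j_0\leq j<k$.\medskip

\emph{Step 2: the case $r\leq j_0-3$.} The number $\sigma_\bk(J)_{\bm,\bn}$ is the coefficient of $x^{-1}$ in $\sigma_\bk(x)(x-J)^{-1}_{\bm,\bn}$. The resolvent entry is the generating function of the weighted paths from $\bm$ to $\bn$. Cut such a path at its first visit to $[n,0]$ and at its last preceding visit to $[m,3]$. This shows that the resolvent entry is $1/\Delta$ times a series in $1/x$ with nonnegative coefficients, where $\Delta$ is the characteristic polynomial of the section of $J$ on the blocks $m+1,\ldots,n-1$.

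Let $\mathcal{P}$ and $\mathcal{Z}$ consist of the squares of the positive zeros (in $x$) of $\Delta$ and $\sigma_\bk$, respectively. Up to a power of $x$,
\begin{equation*}
\frac{\sigma_\bk}{\Delta}=\exp\sum_{i\geq1}\frac{\pi_i}{ix^{2i}},\qquad\pi_i:=\sum_{y\in\mathcal{P}}y^i-\sum_{y\in\mathcal{Z}}y^i.
\end{equation*}
So it suffices to show that all $\pi_i$ are nonnegative.

The zeros are eigenvalues of symmetric matrices with off-diagonal entries $\sqrt{J_{\nu,\nu-1}}$. By the inequalities of Lidskii and Weyl \cite{Bh97}, the total and the maximal displacement of the ordered eigenvalues are bounded by the trace norm and the operator norm of a perturbation. By \eqref{eq:perturbation}, passing to $J^0$ therefore moves the zeros by a total amount $o(1)$, and each zero of $\Delta$ by $O(m^{-20})$. In particular, $\mathcal{P}$ has $d-1\geq k-j_0+2$ elements which exceed $0.9$ and all of $\mathcal{Z}$. At most $k-j_0+1$ elements of $\mathcal{Z}$ exceed $1/3$. The other elements of $\mathcal{Z}$ can be matched with $0$ or with distinct elements of $\mathcal{P}$ near $1/4$, with total discrepancy $o(1)$. Hence $\pi_i\geq0.9^i-o(1)\,i3^{-i}>0$.\medskip

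From now on, let $r\geq j_0-2$; in particular, $n\leq2m$. Let $G:=(x-J^0)^{-1}$. By Cramer's rule,
\begin{equation}\label{eq:green}
G_{\bm,\bn}=(16/9)^{d+1}\frac{q_{m,\beta}\,q^\ast_{n,\gamma}}{\chi_m\cdots\chi_n}.
\end{equation}
After division by $\frac34(9/16)^{r-j_0-1}$, the main term $\sigma_\bk(J^0)_{\bm,\bn}$ is thus the sum of the residues of
\begin{equation*}
\phi(z):=\frac{W_{k,\alpha}\,q_{m,\beta}\,q^\ast_{n,\gamma}}{x\,\chi_m\cdots\chi_n}.
\end{equation*}
The numerator is an odd polynomial in $x$. So $\phi$ is a rational function of $z$, and its poles are among the $\rho_j$ and $\lambda_j$ with $m\leq j\leq n$.\medskip

\emph{Step 3: the poles near $1$.} Let
\begin{equation*}
f:=x^Kz^{r-j_0+4}\prod_{j_0\leq j<k}(z-\rho_j'),\qquad F:=\frac{f}{(z-\rho_m)\cdots(z-\rho_n)}.
\end{equation*}
All zeros of $f$ lie to the left of $\rho_m$. Expand $F(\rho_m+\zeta)=\sum_{i\leq K+2m}F_i\zeta^i$ at infinity. The sequence $(F_i)$ is a convolution of nonnegative two-term sequences and geometric sequences. Hence it is nonnegative and log-concave without internal zeros \cite{Kar68}. Since $F$ has nonnegative degree and contains the factor $1/\zeta$, both $F_{-1}$ and $F_0$ are positive. With $D:=F_{-1}$ and $R_0:=F_{-1}/F_0$, log-concavity gives
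\begin{equation}\label{eq:logconcave}
0\leq F_i\leq DR_0^{-1-i}\quad(i\in\mathbb{Z}).
\end{equation}
In particular, the series converges for $|\zeta|>R_0$, so $R_0\geq\rho_n-\rho_m$.

We claim that $R_0\leq\eta$. Take $\zeta=\eta/2$ and $z=\rho_m+\zeta$. If $R_0>\eta$, then \eqref{eq:logconcave} and $F(z)\geq D/\zeta$ yield $\zeta F'(z)/F(z)\leq\sum_{i\geq1}i2^{-1-i}=1$. On the other hand, each of the terms $\zeta/(z-\rho_j')$ and $\zeta/(z-\rho_j)$ in the logarithmic derivative is $1+O(j^{-2}/\eta)$. Therefore,
\begin{equation*}
\zeta F'(z)/F(z)\geq K\eta/8+(k-j_0)-(d+1)+o(1)\geq K\eta/8-4.
\end{equation*}
This is a contradiction for large $K$.

The function $H:=\phi/F$ is holomorphic on $|z-1|\leq1/2$. On the boundary circle, Lemma~\ref{lma:compare} and $\sum_j\lambda_j=o(1)$ give
\begin{equation*}
H=z^{-5}q_{k,\alpha}\,q_{m,\beta}\,q^\ast_{n,\gamma}/x+o(1).
\end{equation*}
By the maximum principle, this holds on the whole disc. In the same way,
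\begin{equation}\label{eq:WF}
|W_{k,\alpha}/(\chi_m\cdots\chi_n)|\leq C|F|\quad(|z-1|\leq1/2).
\end{equation}
The Taylor coefficients $H_i$ of $H$ at $\rho_m$ thus satisfy $H_0\geq10^{-3}$ and $|H_i|\leq C3^i$. By \eqref{eq:logconcave}, a sufficiently small absolute $\eta$ gives
\begin{equation}\label{eq:perron}
\sum_{j=m}^n\operatorname{Res}_{\rho_j}\phi=\sum_{i\geq0}H_iF_{-1-i}\geq\frac{D}{2000}.
\end{equation}

We need a lower bound for $D$, which is the divided difference $f[\rho_m,\ldots,\rho_n]$. Write $f=f_1f_2$, where $f_2$ is the product of the $z-\rho_j'$ with $\max\{r,j_0\}\leq j<k$, multiplied by $z^{j_0-r}$ if $r<j_0$. Then $f_2$ is monic of degree $d$. All terms in Leibniz's rule for divided differences are nonnegative, and one of them is $f_1(\rho_n)$. Hence
\begin{equation}\label{eq:Dlower}
D\geq f_1(\rho_n)\geq\tfrac12\omega_r(\rho_n),
\end{equation}
where $\omega_r:=x^K$ for $r<j_0$. For $r\geq j_0$, \eqref{eq:rho} now yields
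\begin{equation}\label{eq:Dexplicit}
D\geq0.9^{K/2}r^{-C}\prod_{j=1}^{r-1}(j^{-2}-m^{-2})\geq\frac{0.9^{K/2}}{4r^{C}}\Big(\frac{4}{r^2}\Big)^r.
\end{equation}
Here we have used $m\geq r$ and $\prod_{j<r}(r^2/j^2-1)=\frac12\binom{2r}{r}$. If $m\geq(1+\epsilon)r$, then each factor with $j\geq r/2$ is at least $1+\epsilon/3$ times its value for $m=r$. In that case, \eqref{eq:Dexplicit} improves by the factor $e^{\epsilon r/10}$.\medskip

\emph{Step 4: the poles near $0$.} For $|z|\leq1/10$, we have $|\phi|\leq C\Phi$, where $\Phi:=\hat\omega_k/|\chi_m\cdots\chi_n|$. We choose a radius $R$ according to three cases:
\begin{enumerate}[(I)]
\item if $r<j_0$, then $R:=1/10$;
\item if $r\geq j_0$ and $m\geq(1+\epsilon)r$, then $R:=4/r^2$;
\item if $r\geq j_0$ and $m<(1+\epsilon)r$, then $R:=1/r^2$.
\end{enumerate}
Let $m\leq j\leq n$. In cases (I) and (II), we have $\lambda_j\leq R/(1+\epsilon)^2$. In case (III), we have $n<(1+2\epsilon)r$, so $\lambda_j\geq2R$ for marked $j$ and $\lambda_j\leq R/2$ for unmarked $j$. We claim that
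\begin{equation}\label{eq:circle}
R\max_{|z|=R}\Phi(z)\leq C_{L,j_0}2^{-K/2}D.
\end{equation}
On the circle, $|x|^2\leq1/3$. In case (I), $\Phi\leq C|x|^K$, and \eqref{eq:circle} follows from \eqref{eq:Dlower}. In the other cases, the factors $|z-\rho_j|$ contribute $|1-z|^{r-j_0-1}(1+o(1))\leq C$ to $\Phi$. Hence
\begin{align*}
R\Phi&\leq C3^{-K/2}R^{r-j_0}\prod_{j\geq j_0}\Big(1+\frac{\lambda_j+2j^{-10}}{R}\Big)\exp\Big(C_\epsilon\sum_{j\geq m}\frac{\lambda_j}{R}\Big)\\
&\leq C3^{-K/2}R^{r-j_0}e^{C_\epsilon r/L}.
\end{align*}
For the last estimate, apply $\prod_{i\geq1}(1+s^2/i^2)\leq e^{\pi s}$ to the marked and the unmarked indices separately, and use $\sum_{j\geq m}\lambda_j\leq C/(Lm)$. Now let $L$ be so large that $C_\epsilon/L<\epsilon/20$. Then \eqref{eq:circle} follows from \eqref{eq:Dexplicit} in case (III), and from its improved version in case (II).

It remains to treat the marked poles in case (III). We claim that, whenever $j_0\leq r\leq k\leq m\leq p\leq n\leq(1+4\epsilon)r$ with $r=k+m-n$ and $p$ marked,
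\begin{equation}\label{eq:marked}
|\chi_p(z)|\Phi(z)\leq(18\sqrt\epsilon)^{p-r}\omega_r(\rho_p)\quad(|z-\lambda_p|\leq p^{-4}/2).
\end{equation}
By \eqref{eq:hathypothesis}, the left-hand side is at most $\omega_p(\rho_p)$ divided by the product of the $|\chi_j(z)|$ over the three ranges $k\leq j<p$, $m\leq j<p$ and $p<j\leq n$. The lengths of these ranges add up to $p-r$. For marked $j$ in these ranges, $|\chi_j(z)|\geq|p-j|/r^3$. For unmarked $j$, we even have $|\chi_j(z)|\geq r^{-2}\geq|p-j|/(4\epsilon r^3)$. At least half of the indices in each range are unmarked. Moreover, \eqref{eq:rho} gives $\omega_p(\rho_p)\leq(3/r^3)^{p-r}(p-r)!\,\omega_r(\rho_p)$. Since $(p-r)!\leq3^{p-r}(p-k)!\,(p-m)!\,(n-p)!$, we obtain \eqref{eq:marked}.

The equality $p=r$ only occurs if $k=m=n=p$. Apart from this case, \eqref{eq:marked} and \eqref{eq:Dlower} show that the residues outside the circle contribute at most $C\sqrt\epsilon D$. Choose $\epsilon$ small and, in \eqref{eq:circle}, $K$ large. Together with \eqref{eq:perron}, we get
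\begin{equation}\label{eq:mainterm}
\sum\operatorname{Res}\phi\geq\frac{D}{4000}\quad\text{unless $k=m=n$ is marked.}
\end{equation}

\emph{Step 5: the coupling.} We show that passing from $J^0$ to $J$ changes the normalized coefficient by at most $m^{-2}D$. Constants $C_\ast$ may depend on $L,j_0,K$, but not on $A$. By the Neumann series, the change is
\begin{equation}\label{eq:neumann}
\sum_{\ell\geq1}\sum_{\nu_1,\ldots,\nu_\ell}e_{\nu_1}\cdots e_{\nu_\ell}\,\mathcal{I}(\nu_1,\ldots,\nu_\ell),
\end{equation}
where $\mathcal{I}$ is the integral
\begin{equation*}
\frac{1}{2\pi\mathrm{i}}\oint_{|x|=3}\sigma_\bk\,G_{\bm,\nu_1}G_{\nu_1-1,\nu_2}\cdots G_{\nu_\ell-1,\bn}\,\mathrm{d}x
\end{equation*}
divided by $\frac34(9/16)^{r-j_0-1}$. For degree reasons, it vanishes unless $\ell\leq\bk\leq K+4m$. Since $G$ is block upper triangular, it also vanishes if some $\nu_i$ lies after block $n+\ell$, or before block $m-i+1$ (when that block exists). We claim that
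\begin{equation}\label{eq:Ibound}
|\mathcal{I}|\leq m^{C_\ast\ell}D.
\end{equation}
We always have $|\mathcal{I}|\leq C^{K+m}$, because $\|J^0\|\leq2$, and $D\geq0.9^{K/2}m^{-Cm}$. This proves \eqref{eq:Ibound} if $m\leq2j_0$ or $\ell>\epsilon m/4$.

So let $m>2j_0$ and $\ell\leq\epsilon m/4$. Each of the $\ell+1$ entries of $G$ has one factor $\frac{9}{16}\chi_j$ in its denominator for each block which it spans, and a bounded numerator, as in \eqref{eq:green}. Hence $\mathcal{I}$ is the sum of the residues of a rational function of $z$ of the form
\begin{equation*}
\frac{W_{k,\alpha}\,\mathcal{N}}{x\,\chi_m\cdots\chi_n\prod_{j\in\mathcal{B}}\chi_j}.
\end{equation*}
Here $\mathcal{B}$ is a multiset of at most $2\ell$ indices from $[m-\ell,n+\ell]$, the numerator is an odd polynomial in $x$, and $|\mathcal{N}|\leq C^\ell$ for $|x|\leq2$.

We enclose the poles near $1$ by the circle $|z-\rho_m|=R_1+10\ell/m^3$, where $R_1:=(1+1/m)R_0$. By \eqref{eq:rho}, it has distance at least $m^{-3}$ from them. Let $\widetilde F(\zeta):=\zeta F(\rho_m+\zeta)$. By \eqref{eq:logconcave},
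\begin{equation*}
\widetilde F(R_1)\leq D\sum_{i\leq K+2m}(1+1/m)^{i+1}\leq C_\ast mD.
\end{equation*}
For $\zeta\geq R_1$, the logarithmic derivative of $\widetilde F$ is at most $f'(\rho_m)/f(\rho_m)\leq C_\ast m^3\log m$. So $\widetilde F(R_1+10\ell/m^3)\leq m^{C_\ast\ell}D$. In view of \eqref{eq:WF} and $F_i\geq0$, this circle contributes at most $m^{C_\ast\ell}D$.

The circle $|z|=R$ from Step 4 has distance at least $m^{-3}$ from all $\lambda_j$ with $m-\ell\leq j\leq n+\ell$. By \eqref{eq:circle}, it also contributes at most $m^{C_\ast\ell}D$. It encloses all these $\lambda_j$, except for the marked ones in case (III).

We surround each remaining pole $\lambda_p$ by the circle $|z-\lambda_p|=p^{-4}/2$, on which all occurring $|\chi_j|$ in the denominator are at least $m^{-5}$. On this circle, $\Phi$ can only increase if $(k,m,n)$ is replaced by $(\min\{k,p\},\min\{m,p\},\max\{n,p\})$. The new triple has a value $r'\in[r-2\ell,r]$ in place of $r$, and it satisfies the assumptions of \eqref{eq:marked}. Thus $|\chi_p|\Phi\leq\omega_{r'}(\rho_p)$. On $[\rho_m,1]$ we have $0\leq\omega_{r'}'/\omega_{r'}\leq C_\ast m^3\log m$, and $\chi_j(\rho_n)\geq m^{-3}$ for $j<r$. Therefore,
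\begin{equation*}
\omega_{r'}(\rho_p)\leq m^{C_\ast\ell}\omega_{r'}(\rho_n)\leq m^{(C_\ast+6)\ell}\omega_r(\rho_n).
\end{equation*}
By \eqref{eq:Dlower}, this completes the proof of \eqref{eq:Ibound}.

For given $\ell$, the inner sum in \eqref{eq:neumann} has at most $m^{C_\ast\ell}$ nonzero terms. If $m\leq2j_0$, then all $|e_{\nu_i}|$ are at most $m^{-A/2}$. If $m>2j_0$, this is true for the first $\min\{\ell,\lfloor m/2\rfloor\}\geq\ell/C_\ast$ of them, and the others are at most $1$. So \eqref{eq:neumann} is bounded by $D\sum_{\ell\geq1}m^{(C_\ast-A/C_\ast)\ell}$, which is at most $m^{-2}D$ for large $A$.\medskip

\emph{Step 6: conclusion.} The first assertion follows from Steps 1, 2, 5 and \eqref{eq:mainterm}. Now let $k=m=n=p$ be marked. Then
\begin{equation*}
\sum\operatorname{Res}\phi=\frac{(\chi_p\phi)(\rho_p)-(\chi_p\phi)(\lambda_p)}{\rho_p-\lambda_p}.
\end{equation*}
By Lemma~\ref{lma:compare}, \eqref{eq:hathypothesis} and \eqref{eq:qhat}, this is $W_p(\rho_p)$ times an expression \eqref{eq:critical}, times a factor between two positive absolute constants. Since $D=f(\rho_p)\leq CW_p(\rho_p)$, the change from Step 5 is absorbed by the error term.
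\end{proof}

\section{Choice of the eigenvalues and proof of the main result}\label{sec:proof}

Let $S\subseteq\N$ be recursively enumerable, and take $\psi_1,\ldots,\psi_T$, $C_1$ and $d_0$ from Proposition~\ref{prp:tests}. After adding zero functions, we may assume that $L:=2T+2$ is as large as needed. Let $E:=\max\{100,10d_0\}$, and fix a clock of order $E$. By Proposition~\ref{prp:tests} (i) and \eqref{eq:clock},
\begin{equation}\label{eq:slow}
\psi_l(t_i,\xi)=O(i^{1/10}),\qquad\psi_l(t_{i+1},\xi)-\psi_l(t_i,\xi)=O(i^{-9/10}).
\end{equation}
In this section, implied constants may depend on all quantities which have already been fixed. They do not depend on $\xi$ unless stated otherwise.

Let $M_L:=(1+1/L)^{1+1/L}(1-1/L)^{1-1/L}$ and $\Lambda:=(4/M_L)^{1-1/L}$. This is an algebraic number in $[3,4]$. Fix a large multiple $j_0$ of $L$. Put $y_i:=i+1/2$ and
\begin{equation*}
\theta_{i,l}:=\begin{cases}1+2\psi_l(t_i,\xi)/y_i,&i\geq j_0/L,\\1,&0\leq i<j_0/L.\end{cases}
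\end{equation*}
For $1\leq l\leq T$, we define the numbers $w_j$, $j\geq1$, by
\begin{gather*}
w_{Li}:=\frac{\Lambda}{(Li)^2},\qquad w_{Li+L-1}:=\frac{\Lambda}{L^4y_i^2},\\
w_{Li+2l-1}:=\frac{\Lambda\theta_{i,l}}{L^4y_i^2},\qquad w_{Li+2l}:=\frac{\Lambda\theta_{i,l}^{-1}}{L^4y_i^2}.
\end{gather*}
For $j\geq j_0$ they satisfy \eqref{eq:data}. A marked eigenvalue $\lambda_{LI}$ lies among the unmarked eigenvalues with $i\approx I/L$. Its position relative to them reveals the fractional parts of the $\psi_l$ through the quantity
\begin{equation*}
\Xi(I):=(-1)^I\cos\frac{\pi I}{L}\prod_{l=1}^T\Big(\cos^2\frac{\pi I}{L}-\sin^2\big(\pi\psi_l(t_{\lceil I/L\rceil},\xi)\big)\Big).
\end{equation*}

\begin{lemma}\label{lma:resonance}
Suppose that $X_j=j^2$ for all $j$. There is an algebraic number $B_0>0$, independent of $\xi$, such that for $p=LI\geq j_0$ and $|z-\lambda_p|\leq p^{-4}$,
\begin{equation*}
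\prod_{j_0\leq j<p}\frac{\chi_j(z)}{\chi_j(\rho_p)}=B_0\,\Xi(I)+O(p^{-1/2}).
\end{equation*}
\end{lemma}

\begin{proof}
We may assume that $p$ is large. Let $w:=z/(1-z)=w_p(1+O(p^{-2}))$. For any $X_j$ as in \eqref{eq:data},
\begin{equation}\label{eq:factor}
\frac{\chi_j(z)}{\chi_j(\rho_p)}=\frac{(X_j-w)(w_j-w)(1+X_p)^2}{(X_p-X_j)(X_p-w_j)(1+w)^2}=\frac{X_j(w_j-w)}{1-X_j/X_p}(1+O(p^{-2})).
\end{equation}
We take the product of the last quotients over $1\leq j<p$. This adds the factors $j^2w_j(1+O(p^{-2}))$ with $j<j_0$, and the result is
\begin{equation*}
(wp^2)^{p-1}\cdot2\binom{2p}{p}^{-1}\prod_{j=1}^{p-1}\Big(\frac{w_j}{w}-1\Big).
\end{equation*}
In the last product, the multiples of $L$ contribute $\frac12\binom{2I}{I}(1+O(p^{-1}\log p))$.

For the other indices, let $s:=\sqrt{\Lambda/(L^4w)}=I/L+O(1/p)$. By Stirling's formula,
\begin{equation*}
\Omega:=\prod_{i\geq I}\Big(1-\frac{s^2}{y_i^2}\Big)^{-1}=\frac{\Gamma(y_I+s)\Gamma(y_I-s)}{\Gamma(y_I)^2}=M_L^I(1+O(1/p)).
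\end{equation*}
The residue class $L-1$ contributes $(-1)^I\Omega\cos\pi s$. The classes $2l-1$ and $2l$ together contribute the product over $0\leq i<I$ of
\begin{equation*}
\Big(1-\frac{\theta_{i,l}s^2}{y_i^2}\Big)\Big(1-\frac{\theta_{i,l}^{-1}s^2}{y_i^2}\Big).
\end{equation*}
For $i\geq I$, this expression is $(1-s^2/y_i^2)^2(1+O(i^{-9/5}))$. The product over all $i\geq0$ is evaluated in Lemma~\ref{lma:product}. So the two classes contribute
\begin{equation*}
\Omega^2\Big(\cos^2\pi s-\sin^2\big(\pi\psi_l(t_{\lceil I/L\rceil},\xi)\big)+O(p^{-1/2})\Big).
\end{equation*}
By the choice of $\Lambda$, we have $\Lambda^{p-1}M_L^{(L-1)I}\binom{2I}{I}/\binom{2p}{p}=\sqrt L/\Lambda+O(1/p)$. The assertion follows with $B_0:=\sqrt L/(\Lambda\prod_{j<j_0}j^2w_j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It remains to show (ii)$\Rightarrow$(i). Let $S:=\N\setminus V$. Until the last step, $N$ and $E$ may depend on $S$.\medskip

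\emph{Step 1: the choice of $K$, $A$ and $X_j$.} The product in Lemma~\ref{lma:resonance} is bounded. Fix $K$ so large that $(2/3)^K$ times its bound, and also $2^{-K}B_0$, are at most $0.3$. We also take $K$, and then $A$, as large as Theorem~\ref{thm:blocks} requires.

The factor $x^K$ makes $U_p$ small, and we compensate for this very slowly. For rational numbers $j_2\geq j_1\geq j_0$, let
\begin{equation*}
b_j:=10^{-3}\max\big\{0,\min\{1-j_1/j,\,1-j/j_2\}\big\},\qquad B_1:=\prod_j(1+b_j/j)^2.
\end{equation*}
Then $|b_{j+1}-b_j|\leq10^{-3}/j$. By \eqref{eq:factor}, passing from $X_j=j^2$ to $X_j=(j+b_j)^2$ multiplies the product in Lemma~\ref{lma:resonance} by
\begin{equation}\label{eq:gain}
(1+O(1/p))\prod_{j_0\leq j<p}\frac{(1+b_j/j)^2(1+b_p/p)^2}{\big(1+\frac{b_p-b_j}{p-j}\big)\big(1+\frac{b_p+b_j}{p+j}\big)},
\end{equation}
with an absolute implied constant. Since $|b_p-b_j|/(p-j)\leq2\cdot10^{-3}/p$, the product in \eqref{eq:gain} is at most $1.01B_1$. For fixed $j_1$ and $j_2$, it is $B_1+O(1/p)$.

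Let $p$ be marked and $|z-\lambda_p|\leq p^{-4}$. The quotient of the values of $x^K$ at $z$ and at $\rho_p$ has modulus at most $(2/3)^K$, and it equals $2^{-K}+O(p^{-2})$. For $p\leq j_1$, the $b_j$ have no effect, so $|\omega_p(z)|\leq0.3\,\omega_p(\rho_p)$. If $j_1$ is fixed large enough, then $|\omega_p(z)|\leq1.02\cdot2^{-K}B_0B_1\,\omega_p(\rho_p)$ for all $p>j_1$, whatever $j_2$ is. As a function of real $j_2$, the number $B_1$ increases continuously from $1$ to $\infty$. So we can fix a rational $j_2$ with $0.32<2^{-K}B_0B_1<0.34$.

Now $|\omega_p(z)|\leq0.35\,\omega_p(\rho_p)$ in all cases, and \eqref{eq:hypothesis} holds. By \eqref{eq:initial}, the algebraic number $\kappa:=P_K(1/2)B_0B_1$ lies in $(0.31,0.35)$. Lemma~\ref{lma:constant} and Lemma~\ref{lma:resonance} give
\begin{equation}\label{eq:U}
|U_p|\leq0.37,\qquad U_p=\kappa\,\Xi(I)+O(p^{-1/2})\quad(p=LI\geq j_0),
\end{equation}
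uniformly in $\xi$ and in the choice of the $\kappa_j$. Note that $p^{-1/2}=O(t_I^{-50})$.\medskip

\emph{Step 2: the choice of $\kappa_j$.} Let $C_2\in\N$ be large and $Z:=(2C_2\xi)^{24}$. Put $\kappa_j:=1/2$ for unmarked $j$, and
\begin{equation*}
\kappa_{Li}:=\kappa+\frac1{10}\cdot\frac{Z-t_i}{Z+t_i^{24}}\in[0.26,0.45].
\end{equation*}
Consider $j=Li+l>j_2+1$ with fixed $0\leq l<L$. Then $X_j$, $w_j$, $\kappa_j$ and $\bar u_j$ are rational functions of $i$, $t_i$ and $\xi$ with real algebraic coefficients. (For $l=0$, the data of block $j-1$ do not involve the clock.) So \eqref{eq:coefficients} defines an explicit family of period $N=4L$.\medskip

\emph{Step 3: let $\xi\notin S$.} Since $|\hat q_\alpha|\leq1$, Theorem~\ref{thm:blocks} yields nonnegative linearization of products as soon as $\kappa_p-|U_p|$ exceeds the error term in \eqref{eq:critical} for all marked $p=LI$. If $t_I\leq C_2\xi$, then $\kappa_p\geq0.4$, and this follows from \eqref{eq:U}.

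Let $t_I>C_2\xi$ and $i:=\lceil I/L\rceil$. By \eqref{eq:clock}, $t_i\leq t_I=O(t_i)$. Hence $t_i\geq C_1\xi$ for large $C_2$, and Proposition~\ref{prp:tests} (iii) gives
\begin{equation*}
\varsigma:=\max_l\sin^2(\pi\psi_l(t_i,\xi))\geq t_I^{-22}.
\end{equation*}
With $c:=\cos^2(\pi I/L)$, we have $|\Xi(I)|\leq\sqrt c\,|c-\varsigma|$. This is at most $1-\varsigma$ if $c\geq\varsigma$, and at most $\sqrt c(1-c)<1/2$ otherwise. Thus $|\Xi(I)|\leq1-t_I^{-22}$, and \eqref{eq:U} gives
\begin{equation*}
\kappa_p-|U_p|\geq0.3\,t_I^{-22}-0.1\,t_I^{-23}-O(t_I^{-50}).
\end{equation*}
For large $C_2$, this exceeds the error term.\medskip

\emph{Step 4: let $\xi\in S$.} Here constants may depend on $\xi$. Let $t\to\infty$ as in Proposition~\ref{prp:tests} (ii), and let $i$ be the smallest odd index with $t_i\geq t$. Then $t_i-t=O(t/i)=O(t^{1-E})$. By Proposition~\ref{prp:tests} (i), we still have $\|\psi_l(t_i,\xi)\|=O(t^{-12})$ for all $l$. For $I:=Li$ and $p:=LI$, it follows that
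\begin{equation*}
\Xi(I)=-\prod_{l=1}^T\cos^2(\pi\psi_l(t_i,\xi))=-1+O(t_I^{-24}),
\end{equation*}
and hence $\kappa_p+U_p=-0.1\,t_I^{-23}+O(t_I^{-24})$. By \eqref{eq:critical} with $\alpha=\beta=\gamma=0$, we get $g(n,n;n)<0$ for $n=[p,0]$ once $t$ is large.\medskip

\emph{Step 5: uniformity of $N$ and $E$.} Let $(S_e)_{e\in\N}$ be a standard enumeration of the recursively enumerable subsets of $\N$. The map $(e,\xi)\mapsto(e+\xi)^2+e$ is injective, and the set $\{(e+\xi)^2+e:e\in\N,\;\xi\in S_e\}$ is recursively enumerable. Apply the construction to this one set. Substituting $(e+\xi)^2+e$ for the parameter gives a family for $S_e$ with the same $N$ and $E$.
\end{proof}

\section{Open problems}\label{sec:open}

Our construction needs a large period and a slowly growing clock. The resulting measures are discrete, with accumulation points $\pm1/2$ and $\pm1$. This leaves the following questions:
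\begin{enumerate}[(i)]
\item Is nonnegative linearization of products decidable if $c_n$ is a rational function of $n$ on each residue class, that is, if no clock occurs in \eqref{eq:explicit}?
\item Is it decidable for algebraic sequences with $c_n\to1/2$? By \cite{KS25}, the hypergroups in this class have the full dual space $\widehat{\N_0}=[-1,1]$.
\item What is the smallest period $N$ for which Theorem~\ref{thm:main} holds?
\end{enumerate}

\appendix

\section{A cosine product with slowly displaced zeros}

\begin{lemma}\label{lma:product}
Let $\psi:\N\to\mathbb{R}$ satisfy $\psi(i)=O(i^{1/10})$ and $\psi(i+1)-\psi(i)=O(i^{-9/10})$. Let $y_i=i+1/2$. Suppose that $\theta_i=1$ for $0\leq i<i_0$ and that $\theta_i=1+2\psi(i)/y_i\in[1/2,2]$ for $i\geq i_0$. Then, for $n\in\N$ and complex $s$ with $|s-n|\leq2$,
\begin{equation*}
\prod_{i\geq0}\Big(1-\frac{\theta_is^2}{y_i^2}\Big)\Big(1-\frac{\theta_i^{-1}s^2}{y_i^2}\Big)=\cos^2\pi s-\sin^2\pi\psi(n)+O(n^{-1/2}).
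\end{equation*}
The implied constant depends only on $i_0$ and on the constants in the assumptions.
\end{lemma}

\begin{proof}
Let $n$ be large. The factor with index $i$ equals $y_i^{-4}((y_i^2-s^2)^2-4s^2\varphi_i)$, where $\varphi_i:=\psi(i)^2/\theta_i$ for $i\geq i_0$ and $\varphi_i:=0$ otherwise. We compare it with the factor $f_i$ in which $\varphi_i$ is replaced by $\psi(n)^2$. With
\begin{equation*}
s_\pm:=\sqrt{s^2\pm2s\psi(n)}=s\pm\psi(n)+O(n^{-4/5}),
\end{equation*}
we have $f_i=(1-s_+^2/y_i^2)(1-s_-^2/y_i^2)$. Consequently,
\begin{equation*}
\prod_if_i=\cos\pi s_+\cos\pi s_-=\cos^2\pi s-\sin^2\pi\psi(n)+O(n^{-4/5}).
\end{equation*}
Let $\hat f_i:=y_i^{-4}\prod_\pm|y_i+s_\pm|\max\{1,|y_i-s_\pm|\}\geq|f_i|$. The cosine is bounded on horizontal strips, and it remains bounded after division by the linear factors of its nearby zeros. Hence $\prod_i\hat f_i=O(1)$.

The original factor is $f_i+e_i$ with $e_i=4s^2(\psi(n)^2-\varphi_i)/y_i^4$, so
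\begin{equation*}
\frac{|e_i|}{\hat f_i}=O\Big(\frac{|\psi(n)^2-\varphi_i|}{\max\{1,|y_i-s_+|\}\max\{1,|y_i-s_-|\}}\Big).
\end{equation*}
For $n/2\leq i\leq2n$, the numerator is
\begin{equation*}
O(n^{-4/5}|i-n|+n^{-7/10})=O\big(n^{-7/10}\max\{1,|y_i-s_+|\}\big).
\end{equation*}
For all other $i$, the whole quotient is $O(\max\{i,n\}^{-9/5})$. Thus $\sum_i|e_i|/\hat f_i=O(n^{-7/10}\log n)$, and the assertion follows from
\begin{equation*}
\Big|\prod_i(f_i+e_i)-\prod_if_i\Big|\leq\Big(\exp\Big(\sum_i\frac{|e_i|}{\hat f_i}\Big)-1\Big)\prod_i\hat f_i.\qedhere
\end{equation*}
\end{proof}

\end{document}
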